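# A short proof of the sequential empirical CLT for multiple mixing processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sequential empirical central limit theorem of Dehling, Durieu and Tusche. It consists of one moment recursion and one telescoping sum, and it constructs the Gaussian limit as a uniformly convergent series. The proof needs only $\gamma>1$ in the entropy condition, where the original statement asks for $\gamma>d_0+1$.

## 1. The theorem

Let $(X_i)_{i\ge0}$ be a stationary process with values in a measurable space and with marginal law $\mu$. Write $\|h\|_s$ for the norm of $L^s(\mu)$. For integrable $h$ and $t\in[0,1]$, put
$$S_k(h)=\sum_{i=1}^k\bigl(h(X_i)-\mu h\bigr),\qquad U_n(h,t)=n^{-1/2}S_{\lfloor nt\rfloor}(h).$$

Let $\mathcal F$ be a uniformly bounded class of real measurable functions. Let $(\mathcal C,\|\cdot\|_{\mathcal C})$ be a normed space of real integrable functions containing the constants. The last convention is implicit in [1], where the mixing condition is applied to $h-\mu h$ for $h\in\mathcal C$. Without it the statement is false (Section 4.3).

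The hypotheses are the following.

**(A) Finite-dimensional CLT on $\mathcal C$.** For every finite family $(h_j,t_j)$ in $\mathcal C\times[0,1]$, the vector $(U_n(h_j,t_j))_j$ converges in law to a centred normal vector.

**(M) Multiple mixing.** There are $\theta\in(0,1)$, $s\ge1$ and an integer $d_0\ge0$ with the following property. For each integer $p\ge2$ there are an integer $\ell\ge0$ and a polynomial $P$ of total degree at most $d_0$ such that
$$\Bigl|\operatorname{Cov}\Bigl(\prod_{a=1}^{j}\varphi(X_{i_a}),\prod_{a=j+1}^{p}\varphi(X_{i_a})\Bigr)\Bigr|
\le\|\varphi\|_s\|\varphi\|_{\mathcal C}^{\ell}\,P(i_2-i_1,\dots,i_p-i_{p-1})\,\theta^{\,i_{j+1}-i_j}$$
for all $i_1\le\dots\le i_p$, all $1\le j<p$, and all $\varphi\in\mathcal C$ with $\mu\varphi=0$ and $\|\varphi\|_\infty\le1$.

**(E) Entropy.** There are a $\|\cdot\|_\infty$-bounded set $\mathcal G\subset\mathcal C$ and constants $C>0$, $r>-1$, $\gamma>1$ such that
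$$\int_0^1\varepsilon^r\sup_{\varepsilon\le\delta\le1}N(\delta)^2\,d\varepsilon<\infty .$$
Here $N(\delta)$ is the least number of brackets $[l,u]=\{f:l\le f\le u\}$ needed to cover $\mathcal F$, subject to
$$l,u\in\mathcal G,\qquad\|u-l\|_s\le\delta,\qquad\|l\|_{\mathcal C},\|u\|_{\mathcal C}\le\exp(C\delta^{-1/\gamma}).$$

**Theorem.** *Under (A), (M) and (E), $U_n$ converges in distribution in $\ell^\infty(\mathcal F\times[0,1])$ to a tight centred Gaussian process $K$.*

Convergence in distribution means that $\mathbb E^*\psi(U_n)\to\mathbb E\psi(K)$ for every bounded continuous $\psi$, where $\mathbb E^*$ is outer expectation.

## 2. Previous work and what is new

With $\gamma>d_0+1$, this is the main result (Theorem 1) of Dehling, Durieu and Tusche [1]; see also Tusche's thesis [2]. Theirs is the only proof I know. It has three components:

- the Rosenthal-type moment inequality of Dehling and Durieu [3];
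- a chaining argument for tail probabilities [1, Section 5];
- an approximation theorem for weak convergence of non-measurable maps into non-separable spaces, from [4], which extends a theorem of [5].

Other work on sequential empirical processes does not shorten this route. Bücher [6] and Mohr [7] assume strong mixing, which (M) does not provide. The general criteria of Volgushev and Shao [8] and of Scholze and Steland [9] take as input moment bounds for suprema of the non-sequential process. In the present setting, those bounds would first require a moment inequality and a chaining argument.

The contribution of this note is the proof in Section 3, which shortens or removes each of the three components.

1. **The moment bound has a single scale.** The inequality of [3] is a sum of $p$ terms, with separate forms for even and odd orders. We prove only that the $p$-th moment is $O(B^p)$, for one number $B$ that does not depend on $p$. The induction is then immediate.

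2. **All links of the chain obey the same bound.** The number $B$ is a sum of two terms, and we stop the chain where they are equal. Up to that level, every increment in the function or in time satisfies one estimate that does not involve $n$. Summing a geometric series then replaces the allocation of tail thresholds, the cell-by-cell estimates and the system of exponent inequalities in [1].

3. **No approximation theorem or tightness criterion is needed.** The same geometric series constructs $K$.

Beyond elementary probability, we use only three textbook facts:

- Kolmogorov's extension theorem;
- every Borel probability measure on a separable Banach space is tight;
- bounded Lipschitz functions $\psi$ suffice in the definition of convergence in distribution (the portmanteau lemma [10, Lemma 18.9]).

The underlying techniques are classical. Cutting a product at its largest gap goes back to Doukhan and Portal [11]; see also [12, 13]. Chaining with $L^p$ norms under dependence is used by Andrews and Pollard [12] and Ben Hariz [14]. Our finite-dimensional approximations of $U_n$ are those of [1].

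The range $\gamma>1$ is a by-product. The restriction $\gamma>d_0+1$ arises because [1] and [4] quote the inequality of [3] with exponents depending on $d_0$. As stated in [3, Theorem 4], that inequality does not involve $d_0$, and inserting this form into [1] would also give $\gamma>1$. The lemma below proves the $d_0$-free bound directly; I do not claim the inequality itself as new.

## 3. The proof

Fix $M\ge1$ with $\|h\|_\infty\le M$ for all $h\in\mathcal G$. For real $m\ge1$, say that $h\in\mathcal C$ has *scale $m$* if
$$\|h\|_\infty\le2M\quad\text{and}\quad\|h\|_{\mathcal C}\le2e^{Cm}.$$
Constants implied by $\lesssim$ depend only on the data in the hypotheses and on the order $p$ of the moment considered. The norm of $\ell^\infty(\mathcal F\times[0,1])$ is written $\|\cdot\|$.

### Step 1. A moment bound

**Lemma.** *If $h$ has scale $m$, $k\ge0$, and $p\ge2$ is even, then*
$$\bigl(\mathbb E\,S_k(h)^p\bigr)^{1/p}\lesssim B:=\sqrt{k\|h\|_s\,m}+m .$$

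*Proof.* The function $\varphi=(h-\mu h)/(4M)$ is centred and satisfies $\|\varphi\|_\infty\le1$, $\|\varphi\|_s\le\|h\|_s$ and $\|\varphi\|_{\mathcal C}\lesssim e^{Cm}$. Put $Y_i=\varphi(X_i)$ and, for every integer $p\ge1$,
$$A_p=\sum_{1\le i_1\le\dots\le i_p\le k}\bigl|\mathbb E\,Y_{i_1}\cdots Y_{i_p}\bigr| .$$
Since $\mathbb E\,S_k(h)^p\le(4M)^p\,p!\,A_p$, it suffices to show that $A_p\lesssim B^p$ for all $p$. Note that $A_1=0$.

Let $p\ge2$. Cut each tuple at its first largest gap $g=i_{j+1}-i_j$, and write
$$\mathbb E\,Y_{i_1}\cdots Y_{i_p}=\mathbb E(Y_{i_1}\cdots Y_{i_j})\;\mathbb E(Y_{i_{j+1}}\cdots Y_{i_p})+\Delta .$$
Since $|Y_i|\le1$, we have $|\Delta|\le2\,\mathbb E|Y_{i_1}|\le2\|h\|_s$. Since all gaps are at most $g$, the polynomial in (M) is $\lesssim(1+g)^{d_0}\lesssim\theta^{-g/2}$. Combining these two bounds and using $\min(1,x)\le x^{1/m}$ gives
$$|\Delta|\lesssim\|h\|_s\min\bigl(1,\;e^{C\ell m}\theta^{g/2}\bigr)\lesssim\|h\|_s\,\theta^{g/(2m)}.\tag{1}$$

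At most $kp(g+1)^{p-2}$ tuples have largest gap $g$: choose $i_1$, the position $j$, and the other $p-2$ gaps. So the sum of $|\Delta|$ over all tuples is
$$\lesssim k\|h\|_s\sum_{g\ge0}(g+1)^{p-2}\theta^{g/(2m)}\lesssim k\|h\|_s\,m^{p-1}\le B^p .$$
Hence
$$A_p\lesssim B^p+\sum_{j=1}^{p-1}A_jA_{p-j},$$
and $A_p\lesssim B^p$ follows by induction on $p$. ∎

### Step 2. Finite-dimensional approximation

The integral in (E) is at least $N(\delta)^2\int_0^\delta\varepsilon^r\,d\varepsilon$. Therefore $N(\delta)\lesssim\delta^{-(r+1)/2}$.

For each integer $q\ge0$, fix a cover of $\mathcal F$ by $N(2^{-q})$ brackets as in (E). Assign to each $f\in\mathcal F$ a bracket $[f_q,f_q^+]$ of this cover that contains it. Only countably many endpoints $h$ occur, so after discarding a null set we have $|h(X_i)|\le M$ for all of them and all $i$. Put
$$t_q=2^{-q}\lfloor2^qt\rfloor,\qquad V_{n,q}(f,t)=U_n(f_q,t_q).$$

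Let $\eta=1-1/\gamma\in(0,1)$. For $n\ge4$, let $Q=Q(n)$ be the largest integer with
$$2^{(2-\eta)Q}\le n .$$
For $1\le q\le Q$, the *links of level $q$* are the random variables
$$U_n(f_q-f_{q-1},\,t_{q-1}),\qquad U_n(f_q,t_q)-U_n(f_q,t_{q-1}),\qquad U_n(f_q^+-f_q,\,1),$$
where $(f,t)$ ranges over $\mathcal F\times[0,1]$. They are determined by two brackets and by $t_q$. So the number of links is at most
$$3N(2^{-q})N(2^{1-q})(2^q+1)\lesssim2^{(r+2)q}.$$

By stationarity, each link has the law of $n^{-1/2}S_k(h)$ for some $k$ and some $h$ of scale $m=2^{q/\gamma}=2^{(1-\eta)q}$. Moreover $k\|h\|_s\lesssim n2^{-q}$, because:

- for the first and third types, $k\le n$ and $\|h\|_s\le3\cdot2^{-q}$;
- for the second type, $k\le n2^{-q}+1\le2n2^{-q}$ and $\|h\|_s\le M$.

Fix an even $p\ge4(r+2)/\eta$. By the Lemma and the inequality $n\ge2^{(2-\eta)q}$, every link has $L^p$ norm
$$\lesssim\sqrt{2^{-q}m}+m/\sqrt n\le2\cdot2^{-\eta q/2}.$$
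Let $D_{n,q}$ be the largest absolute value of a link of level $q$. Bounding a maximum of $p$-th powers by their sum gives
$$\mathbb E D_{n,q}\le(\mathbb E D_{n,q}^p)^{1/p}\lesssim2^{(r+2)q/p}\,2^{-\eta q/2}\le2^{-\eta q/4}.\tag{2}$$
The first two links add up to $V_{n,q}(f,t)-V_{n,q-1}(f,t)$, so
$$\|V_{n,q}-V_{n,q-1}\|\le2D_{n,q}.\tag{3}$$

At the last level we have $0\le f-f_Q\le w:=f_Q^+-f_Q$ and $\mu w\le2^{-Q}$. Thus
$$|U_n(f-f_Q,t)|\le n^{-1/2}\sum_{i=1}^n\bigl(w(X_i)+\mu w\bigr)=U_n(w,1)+2\sqrt n\,\mu w\le D_{n,Q}+2\sqrt n\,2^{-Q}.$$
Also $|U_n(f_Q,t)-U_n(f_Q,t_Q)|\le4M\sqrt n\,2^{-Q}$, since this difference has at most $2n2^{-Q}$ terms, each bounded by $2M/\sqrt n$.

Telescoping with (3), we obtain for $1\le q\le Q$
$$\|U_n-V_{n,q}\|\le R_{n,q}:=2\sum_{q<j\le Q}D_{n,j}+D_{n,Q}+6M\sqrt n\,2^{-Q}.$$
The variable $R_{n,q}$ is measurable. The maximality of $Q$ gives $\sqrt n\,2^{-Q}\le2\cdot2^{-\eta Q/2}$. So (2) yields
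$$\mathbb E R_{n,q}\lesssim2^{-\eta q/4}.\tag{4}$$

### Step 3. The limit

By (A) and Kolmogorov's extension theorem, there is a centred Gaussian process $W$ indexed by $\mathcal C\times[0,1]$ whose finite-dimensional laws are the limits of those of $U_n$. Put $W_q(f,t)=W(f_q,t_q)$.

Fix $q\ge1$. The pair $(V_{n,q},V_{n,q-1})$ is a fixed linear function of finitely many variables $U_n(h,\tau)$ with $h\in\mathcal G$. It therefore takes values in a fixed finite-dimensional space, where it converges in law to $(W_q,W_{q-1})$. Since $Q(n)\to\infty$, Fatou's lemma for convergence in law, together with (2) and (3), gives
$$\mathbb E\|W_q-W_{q-1}\|\le\liminf_n\mathbb E\|V_{n,q}-V_{n,q-1}\|\lesssim2^{-\eta q/4}.$$

These bounds are summable. Hence $W_q$ converges almost surely in $\ell^\infty(\mathcal F\times[0,1])$ to a Borel measurable limit $K$, and
$$\mathbb E\|K-W_q\|\lesssim2^{-\eta q/4}.\tag{5}$$
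As a limit of centred Gaussian processes, $K$ is centred Gaussian. It takes values in the closed span of countably many finite-dimensional subspaces. That span is a separable Banach space, so $K$ is tight.

Finally, let $\psi$ be bounded and $1$-Lipschitz. For $n$ so large that $Q(n)\ge q$, we have $|\psi(U_n)-\psi(V_{n,q})|\le R_{n,q}$. Consequently
$$|\mathbb E^*\psi(U_n)-\mathbb E\psi(K)|\le\mathbb E R_{n,q}+|\mathbb E\psi(V_{n,q})-\mathbb E\psi(W_q)|+\mathbb E\|W_q-K\| .$$
The middle term tends to $0$ as $n\to\infty$. The other two are $\lesssim2^{-\eta q/4}$ by (4) and (5). Since $q$ is arbitrary, $\mathbb E^*\psi(U_n)\to\mathbb E\psi(K)$. This proves the Theorem. ∎

## 4. Complements

Nothing in this section is needed for the proof above. We recover the two companion results of [1] and justify the convention about constants.

### 4.1. General moment bounds

Theorem 5 of [1] keeps (A) and changes the other hypotheses as follows.

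- In place of (M), for a single integer $p\ge1$, some $s\ge1$ and increasing nonnegative functions $\Phi_1,\dots,\Phi_p$,
$$\mathbb E\,S_k(h)^{2p}\le\sum_{i=1}^pk^i\|h\|_s^i\,\Phi_i(\|h\|_{\mathcal C})\qquad(h\in\mathcal C,\ \|h\|_\infty\le1).$$
- In (E), the bound $\exp(C\delta^{-1/\gamma})$ is replaced by $\Psi(1/\delta)$. Here $\Psi$ is increasing and $\Phi_i(2\Psi(x))=O(x^{\gamma_i})$, with $0\le\gamma_i<2p-i-r-2$.

The same proof gives the same conclusion. Choose $\eta\in(0,1)$ with $\gamma_i+i+r+2-2p\le-2p\eta$ for all $i$, and define $Q$ using this $\eta$. For each link, apply the assumed moment bound to $h/(2M)$. Since $n\ge2^{(2-\eta)q}$ for $q\le Q$,
$$\mathbb E D_{n,q}^{2p}\lesssim2^{(r+2)q}\sum_{i=1}^pn^{i-p}\,2^{(\gamma_i-i)q}\lesssim2^{-p\eta q}.$$
Thus $\mathbb ED_{n,q}\lesssim2^{-\eta q/4}$ as in (2), and the rest of Steps 2 and 3 is unchanged. This argument does not need the constants to belong to $\mathcal C$.

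### 4.2. The covariance of the limit

Put $c_k(f,f')=\operatorname{Cov}(f(X_0),f'(X_k))$ and
$$\Gamma(f,f')=c_0(f,f')+\sum_{k\ge1}\bigl(c_k(f,f')+c_k(f',f)\bigr).$$

**Proposition.** *In the setting of the Theorem, suppose that the limit in (A) has covariance $\operatorname{Cov}(W(h,t),W(h',t'))=\min(t,t')\,\Gamma(h,h')$. Then for all $f,f'\in\mathcal F$ the series $\Gamma(f,f')$ converges, and*
$$\operatorname{Cov}\bigl(K(f,t),K(f',t')\bigr)=\min(t,t')\,\Gamma(f,f').$$

*Proof.* Covariances of convergent Gaussian vectors converge, so it suffices to show that $\Gamma(f_q,f'_q)\to\Gamma(f,f')$. The series converge term by term. By polarization and dominated convergence, it remains to bound $|c_k(h_q,h_q)|$, where $h_q=f_q\pm f'_q$, by a summable sequence independent of $q$.

For any $j\ge0$, the function $h_{\min(q,j)}$ has scale $2^{j/\gamma}$ and lies within $4\cdot2^{-j}$ of $h_q$ in $L^1(\mu)$. So (1) with $p=2$ gives
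$$|c_k(h_q,h_q)|\lesssim2^{-j}+\theta^{\,k2^{-j/\gamma}/2}.$$
Fix $b\in(1,\gamma)$ and, for $k\ge1$, take $j=\lfloor b\log_2k\rfloor$. The right side is then at most $2k^{-b}+\theta^{k^{1-b/\gamma}/2}$, which is summable. ∎

Corollary 1 of [1] makes an additional assumption, which includes $|c_k(f,h)|\lesssim\|h\|_{\mathcal C}\,\theta^k$ for $f\in\mathcal F$ and $h\in\mathcal G$. Under it,
$$|c_k(f,f')|\lesssim2^{-j}+\exp(C2^{j/\gamma})\,\theta^k,$$
and the same choice of $j$ makes this summable. The series defining $\Gamma$ can then be split in two, which is the formula stated in that corollary.

### 4.3. The convention about constants

The assumption $1\in\mathcal C$ is explicit in the earlier paper [15], and it holds in all the applications in [1]. If $\mathcal C$ consists only of centred functions, one can adjoin the constants, with norm $\|h\|_{\mathcal C}+|c|$ for $h+c$, without affecting any hypothesis. In general, however, (M) can be vacuous if $\mathcal C$ is not closed under centring, and the conclusion can then fail.

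To see this, let $(\xi_j)_{j\in\mathbb Z}$ be i.i.d. with $\mathbb P(\xi_0>x)=x^{-3/2}$ for $x\ge1$. Put
$$Z_i=\sup_{j\in\mathbb Z}\bigl(\xi_j-|i-j|\bigr),\qquad X_i=Z_i-Z_{i-1}.$$
The $Z_i$ are almost surely finite by the Borel–Cantelli lemma. The process $(X_i)$ is stationary and takes values in $[-1,1]$. It is centred, because $(Z_0,Z_1)$ and $(Z_1,Z_0)$ have the same law.

Take $f(x)=1+x$, $\mathcal F=\mathcal G=\{f\}$, and $\mathcal C=\mathbb Rf$ with $\|f\|_{\mathcal C}=1$. Then all three hypotheses hold:

- (A) holds because $U_n(f,t)=(Z_{\lfloor nt\rfloor}-Z_0)/\sqrt n\to0$ in probability for each $t$;
- (M) holds because the only centred element of $\mathcal C$ is $0$;
- (E) holds because $N\equiv1$.

However,
$$\|U_n\|\ge n^{-1/2}\Bigl(\max_{1\le i\le n}\xi_i-Z_0\Bigr)\longrightarrow\infty\quad\text{in probability},$$
since the maximum has order $n^{2/3}$. So $U_n$ does not converge in distribution.
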